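# Sharp Aronson–Bénilan estimates for doubly non-linear diffusion on complete manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the sharp Aronson–Bénilan (Li–Yau) estimate for every non-negative continuous weak solution to $\partial_tu=\Delta_pu^q$ on a complete Riemannian manifold with non-negative Ricci curvature. The result holds for all $p>1$, in the slow and in the super-critical fast diffusion range. It requires no assumption on growth, positivity, smoothness or the gradient. Applications include a comparison principle without conditions at infinity and a sharp gradient bound for fast diffusion.

## 1. Introduction

Let $(M,g)$ be a complete, connected Riemannian manifold of dimension $n$ with $\mathrm{Ric}\ge0$. We study non-negative weak solutions to Leibenson's equation

$$\partial_tu=\Delta_pu^q:=\operatorname{div}\big(|\nabla u^q|^{p-2}\nabla u^q\big)\quad\text{in }M\times(0,T),\tag{1.1}$$

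where $p>1$ and $q>0$. It includes the parabolic $p$-Laplace equation ($q=1$) and the porous medium equation ($p=2$). Throughout we assume

$$\delta:=q(p-1)-1\ne0,\qquad n\delta+p>0.\tag{1.2}$$

The case $\delta>0$ is slow diffusion, and $\delta<0$ is super-critical fast diffusion. With $p'=\frac p{p-1}$, set

$$b=\frac{\delta}{p-1},\qquad\kappa=\frac n{n\delta+p},\qquad\tau(t)=\frac{t^{1-\kappa\delta}}{1-\kappa\delta},\qquad \mathcal C_0(d,\ell)=\frac{p-1}{p^{p'}}\,\frac{d^{p'}}{\ell^{p'-1}}.$$

The pressure is $v=\frac qbu^b$. If $\delta<0$, it equals $-\infty$ where $u=0$.

**Theorem 1.1 (Sharp Aronson–Bénilan estimate).** *Assume (1.2), and let $u$ be a non-negative continuous weak solution to (1.1). Then for all $x,y\in M$ and $0<t<s<T$,*

$$s^{\kappa b}v(y,s)\ge t^{\kappa b}v(x,t)-\mathcal C_0\big(d(x,y),\tau(s)-\tau(t)\big).\tag{1.3}$$

*Moreover, in the sense of distributions,*

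$$\partial_tu\ge\frac{|\nabla u^q|^p}{q\,u^q}-\frac\kappa t\,u\quad\text{in }M\times(0,T),\qquad\quad\Delta_pv\ge-\frac\kappa t\quad\text{in }\{u>0\}.\tag{1.4}$$

*The quotient is locally integrable and is understood to be $0$ where $u=0$.*

The constants and the condition $n\delta+p>0$ are optimal; see Section 6.3.

In $\mathbb R^n$, estimate (1.4) goes back to Aronson & Bénilan [4] for $p=2$ and to Esteban & Vázquez [12] for general $p$. Auchmuty & Bao [6] derived the integrated form. For closed manifolds we refer to Kotschwar & Ni [16], Wang & Chen [21] and Chen & Xiong [9]. Two-point maximum principles have recently given (1.3) for positive solutions in Euclidean space when $p\ge2$ (Andrews, Hauer & Slegers [3]) and on closed manifolds when $q=1$ (Jeffres & Li [14]).

On a non-compact manifold, the theorem of Li & Yau [17] applies to every positive solution of the heat equation. Its non-linear counterparts have needed additional hypotheses. For $p=2$ and $q>1$, Lu, Ni, Vázquez & Villani [18] assume that $v$ is smooth, positive and of sub-quadratic growth. For $p\neq2$, pointwise localization involves the Hessian of the distance function, and the local estimates in [16] assume a sectional curvature bound.

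Sürig [20] used only a Ricci bound. He considered smooth positive solutions for which $|v||\nabla v|^{p-2}$ lies between two positive constants, and asked whether this can be relaxed. Cheng, Huang & Ma [10] removed the lower bound. For $p>2$ they assume that this quantity is bounded, and their constant is not sharp. For $p<2$ they assume that it grows at most linearly, which excludes critical points of $v$. For $p\ne2$, even the Euclidean Barenblatt solutions violate the hypotheses of [10, 20].

Theorem 1.1 removes all these conditions when $\mathrm{Ric}\ge0$. We do not treat the homogeneous case $\delta=0$, nor the negative Ricci bounds that are allowed in [10, 20].

### 1.1. Method of proof

We never differentiate the equation. In Section 4 we consider the smallest function above $u$ that satisfies (1.3), which is a Hopf–Lax envelope, and show that it is a limit of approximate sub-solutions. Envelopes are used in a similar way by Alvarez, Lasry & Lions [2] to prove convexity. The weighted second variation in this step is the one behind [3, 14], and the regularization follows Julin & Juutinen [15]. No cut-off function enters, so only the Ricci curvature appears.

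It remains to show that the envelope lies below $u$. This is done in Section 3 by an integral argument that involves only first derivatives of cut-off functions. By construction, the envelope satisfies the first inequality in (1.4). A small change of time therefore turns it into a strict sub-solution, with a margin that controls its time derivative and its gradient. This margin absorbs the errors caused by the double non-linearity and by critical points.

For $\delta>0$ the comparison needs a growth bound of Aronson–Caffarelli type [5]. Section 5 derives it from a local version of the same argument.

## 2. Preliminaries and notation

### 2.1. Notation

We fix $o\in M$ and put $r=d(o,\cdot)$, $\bar p=\min\{p,2\}$ and $X(\xi)=|\xi|^{p-2}\xi$. Unless stated otherwise, positive constants $c,C$ depend only on $n,p,q$. From comparison geometry we use

$$|B_R(x)|\le CR^n,\qquad |B_\rho(x)|\ge\rho^n|B_1(x)|\ \ (\rho\le1),\qquad\Delta\, d(x,\cdot)^2\le2n,$$

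the last in the sense of distributions.

For a positive function $U$, define $J(U)$ and $W=\mathcal PU$ by

$$J(U)=\frac{|\nabla U^q|^p}{qU^q},\qquad W(x,\tau(t))=\tfrac qb\,t^{\kappa b}\,U(x,t)^b.$$

The map $\mathcal P$ is increasing, and $bW>0$. We have $X(\nabla U^q)=t^{-\kappa\delta}UX(\nabla W)$ and $\tau'=t^{-\kappa\delta}$. Since $\kappa/(1-\kappa\delta)=n/p$, it follows that

$$\begin{aligned}\partial_tU-J(U)+\tfrac\kappa tU&=\frac{t^{-\kappa\delta}U}{bW}\big(\partial_\tau W-|\nabla W|^p\big),\\ \Delta_pU^q-J(U)+\tfrac\kappa tU&=t^{-\kappa\delta}U\Big(\Delta_pW+\frac n{p\tau}\Big).\end{aligned}\tag{2.1}$$

For locally Lipschitz $U$, the second identity holds in the sense of distributions. Values of the new time $\tau$ are denoted by $\alpha,\beta$.

### 2.2. Notion of solution

**Definition 2.1.** A *solution* is a continuous function $u\ge0$ with $u^q\in L^p_{\rm loc}(0,T;W^{1,p}_{\rm loc}(M))$ that satisfies (1.1) in the sense of distributions. A solution in $M\times[0,T]$ is the restriction of a solution on a larger open time interval.

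If $u$ is a solution on $(M,g)$, then $H^{-1}u(x,\rho^pH^{-\delta}t)$ is a solution on $(M,\rho^{-2}g)$ for all $H,\rho>0$.

### 2.3. Auxiliary lemmas

**Lemma 2.2.** *For vectors $P,Q$ and $\lambda\ge0$,*

$$\lambda|X(P)-X(Q)|\le\big(X(P)-X(Q)\big)\cdot(P-Q)+C\big(\lambda^p+\lambda^{\bar p}|P|^{p-\bar p}\big).$$

*Proof.* Let $S=|P|+|P-Q|$. It is standard that $|X(P)-X(Q)|\le CS^{p-2}|P-Q|$ and that the scalar product is at least $cS^{p-2}|P-Q|^2$. If $|P-Q|\ge C\lambda$ with $C$ large, the scalar product dominates the left-hand side. Otherwise the left-hand side is at most $C\lambda^p$ for $p\le2$, and at most $C\lambda^2(|P|+\lambda)^{p-2}$ for $p>2$. ∎

The next lemma is a version of the chain rule of Alt & Luckhaus [1].

**Lemma 2.3.** *Let $u$ be a solution. Let $f(\varsigma,x,t)$ and $G(\varsigma,x,t)$ be locally Lipschitz, vanish for $(x,t)$ outside a compact set, and satisfy $\partial_\varsigma G(\varsigma,x,t)=f(\varsigma^q,x,t)$. Assume that $f$ is monotone in $\varsigma$, and that for a.e. $(x,t)$ the derivative $G_t(\varsigma,x,t)$ exists for all $\varsigma$. Then*

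$$\iint G_t(u,x,t)=\iint X(\nabla u^q)\cdot\nabla\big[f(u^q,x,t)\big].$$

*Proof.* We may assume that $G$ is convex in $\varsigma$. For either sign of $h$,

$$G(u(t+h),x,t)-G(u(t),x,t)\ge f(u^q(t),x,t)\,\big(u(t+h)-u(t)\big).$$

Divide by $|h|$ and integrate. On the left, shift the time variable in the first term. On the right, use the equation for the Steklov averages. The limits $h\downarrow0$ and $h\uparrow0$ give the two opposite inequalities. ∎

**Lemma 2.4.** *Let $u$ be a solution, $k>0$ and $w=\mathcal P\max\{u,k\}$. Let $\varphi$ and $X(\nabla\varphi)$ be $C^1$ near a point where $w-\varphi$ has a strict local maximum equal to $0$. Then, at that point,*

$$\partial_\tau\varphi-|\nabla\varphi|^p\le b\varphi\Big(\Delta_p\varphi+\frac n{p\tau}\Big).$$

*Proof.* The function $\phi=\mathcal P^{-1}\varphi$ touches either $u$ or the constant solution $k$ strictly from above. Call the touched solution $u$. If the claim fails, (2.1) gives $\phi_t\ge\Delta_p\phi^q+\varepsilon$ in a neighbourhood of the point, for some $\varepsilon>0$.

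For small $h>0$, the function $f=(u^q-\phi^q+h)_+$ has compact support in this neighbourhood and is not identically zero. Apply Lemma 2.3 with $G=\int_0^\varsigma(\sigma^q-\phi^q+h)_+\,d\sigma$, cut off away from this support. Since

$$G_t(u,x,t)=-\partial_t\phi^q\,\big(u-(\phi^q-h)^{1/q}\big)_+=-(\phi_t+O(h))f,$$

we obtain $\iint\big(X(\nabla u^q)-X(\nabla\phi^q)\big)\cdot\nabla f\le-\frac\varepsilon2\iint f<0$. This contradicts the monotonicity of $X$. ∎

## 3. Comparison estimates

### 3.1. A local estimate

**Definition 3.1.** Let $\omega\ge0$. A positive, locally Lipschitz function $U$ on an open subset of $M\times(0,\infty)$ is an *$\omega$-barrier* if

$$F:=\partial_tU-J(U)+\tfrac\kappa tU\ge0\ \text{ a.e.},\qquad\Delta_pU^q\ge\partial_tU-\omega F\ \text{ in distributions}.$$

A positive function on $\Omega\times(0,T)$, with $\Omega\subset M$ open, is *admissible* if:

- it is bounded on $\Omega'\times(0,T')$ whenever $\Omega'\Subset\Omega$ and $T'<T$;
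- on every open set compactly contained in $\Omega\times(0,T)$, it is the bounded pointwise limit of $\omega_i$-barriers with $\omega_i\to0$.

Given $T$ and $\epsilon\in(0,\epsilon_o]$, put $A=4\kappa+1$ and, for $0<t\le T$,

$$\gamma(t)=\epsilon\Big(\frac tT\Big)^{1/p},\qquad m(t)=e^{-Ap\gamma(t)},\qquad a(t)=\int_0^tm^\delta(1-\gamma).$$

Then $m$, $a'$ and $a/t$ are all $1+O(\epsilon)$. We choose $\epsilon_o=\epsilon_o(n,p,q)\le1$ so that these three functions, as well as $m^\delta$ and $m^{1+\delta}$, take values in $[\frac12,2]$. Note that $\int_0^T\gamma^{1-p}=p\epsilon^{1-p}T$. For a function $U$ we write

$$\tilde U(x,t)=m(t)\,U(x,a(t)).$$

**Proposition 3.2.** *Let $u$ be a solution in $M\times[0,T]$. Let $U$ be admissible in $\Omega\times(0,T)$, with $\limsup_{t\downarrow0}U(x,t)\le u(x,0)+k$ for all $x\in\Omega$. Let $\eta\ge0$ be Lipschitz with compact support in $\Omega$, and let $\eta^{1-p}|\nabla\eta|^p$ be bounded on $\{\eta>0\}$. Set*

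$$z=\Big(1-\frac{u^q}{\tilde U^q}\Big)_+,\qquad\Lambda=\tilde U^\delta\,\frac{|\nabla\eta|^p}{\eta^p}.$$

*Then, whenever $0<t_1<T$ and $a(t_1)<T$,*

$$\int_{M\times\{t_1\}}\tilde Uz^2\eta\le Ck\int_M\eta+C\int_0^{t_1}\gamma^{1-p}\int_{\{\eta>0\}}\tilde U\eta\Big(z^{\bar p-1}\Lambda-\frac{c\,\epsilon^p}T\Big)_+dt.\tag{3.1}$$

*Proof.* Fix $t_*\in(0,t_1)$. In Steps 1–3 we assume that $U$ is an $\omega$-barrier with $\omega\le\frac12\gamma(t_*)$, and we work on $[t_*,t_1]$. Write $\Phi=\tilde U^q$, $P=\nabla\Phi$ and $Q=\nabla u^q$.

*Step 1: $\tilde U$ is a strict sub-solution.* Evaluate $U$, $F$ and $J=J(U)$ at time $a(t)$, so that $\partial_tU=F+J-\kappa U/a$. Since $m'=-A\gamma m/t$,

$$\begin{aligned}\Delta_p\Phi-\partial_t\tilde U&\ge m^{1+\delta}(\gamma\,\partial_tU-\omega F)+\frac{A\gamma mU}t\\&=m^{1+\delta}\big((\gamma-\omega)F+\gamma J\big)+\gamma mU\Big(\frac At-\frac{\kappa m^\delta}a\Big)\ \ge\ \frac\gamma4\Big(F+J+\frac Ut\Big).\end{aligned}$$

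The last bracket controls $|\partial_t\tilde U|$ and $|P|^p/\Phi$. Hence

$$\Delta_p\Phi-\partial_t\tilde U\ge S:=c\,\gamma\Big(|\partial_t\tilde U|+\frac{|P|^p}\Phi+\frac{\tilde U}t\Big).\tag{3.2}$$

*Step 2: the test function.* Let $\nu=c_1\gamma$, where $c_1\in(0,1)$ is fixed in Step 3. For $\theta\in(0,1)$ define

$$\chi(z,t)=z(z+\theta)^{\nu(t)-1},\qquad\Psi(u,\tilde U,t)=\tilde U\int_{\min\{u/\tilde U,1\}}^1\chi(1-\sigma^q,t)\,d\sigma.$$

The function $\chi$ increases in $z$, and $z/2\le\chi\le1$. Therefore

$$c\,\tilde Uz^2\le\Psi\le(\tilde U-u)_+.\tag{3.3}$$

We choose $\theta$ small in terms of $\nu(t_*)$. Then $L:=\chi/\chi_z=z(z+\theta)/(\nu z+\theta)$ satisfies

$$L\le\frac z\nu,\qquad\frac{z^{\bar p}}L\le\nu+\theta^{\bar p-1}\le2\nu.\tag{3.4}$$

We have $\Psi_u=-\chi$, and $\chi_t=\frac\nu{pt}\chi\log(z+\theta)$ gives $\Psi_t\le\nu\chi\tilde U/t$. Moreover, $\Psi_{\tilde U}=(\Psi+u\chi)/\tilde U$. By Fubini's theorem,

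$$0\le\chi-\Psi_{\tilde U}=\int_0^z\chi_z(\zeta,t)\big(1-(1-\zeta)^{1/q}\big)\,d\zeta\le C\chi\int_0^1\frac{\nu\zeta+\theta}{\zeta+\theta}\,d\zeta\le C\nu\chi.$$

Apply Lemma 2.3 to $G=\Psi\eta$ times a cut-off function in time, and test (3.2) with $\chi\eta$. In the sense of distributions in $t$, this gives

$$\frac d{dt}\int\Psi\eta\le\int\chi\eta\Big[C\nu|\partial_t\tilde U|+\frac{\nu\tilde U}t-S\Big]-\int\big(X(P)-X(Q)\big)\cdot\nabla(\chi\eta).\tag{3.5}$$

*Step 3: the flux term.* On $\{z>0\}$ we have $\nabla z=(P-Q-zP)/\Phi$. Put $\Theta=\Phi|\nabla\eta|/\eta$ and apply Lemma 2.2 with $\lambda=z|P|+L\Theta$. This yields

$$\begin{aligned}-\big(X(P)-X(Q)\big)\cdot\nabla(\chi\eta)&\le\frac{\chi\eta}{L\Phi}\Big[\lambda|X(P)-X(Q)|-\big(X(P)-X(Q)\big)\cdot(P-Q)\Big]\\&\le\frac{C\chi\eta}\Phi\Big[\frac{z^{\bar p}}L|P|^p+L^{p-1}\Theta^p+L^{\bar p-1}\Theta^{\bar p}|P|^{p-\bar p}\Big]\\&\le\frac{C\chi\eta}\Phi\Big[\nu|P|^p+\nu^{1-p}z^{\bar p-1}\Theta^p\Big].\end{aligned}$$

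In the last line we used (3.4). For $p>2$ we also used Young's inequality in the form

$$L\Theta^2|P|^{p-2}\le\nu|P|^p+\nu^{1-p/2}L^{p/2}\Theta^p.$$

Now choose $c_1=c_1(n,p,q)$ so small that $S/2$ absorbs all terms carrying the factor $\nu$. Since $\Theta^p/\Phi=\tilde U\Lambda$ and $\gamma/t=\gamma^{1-p}\epsilon^p/T$, inequality (3.5) becomes

$$\frac d{dt}\int\Psi\eta\le C\gamma^{1-p}\int\tilde U\eta\Big(z^{\bar p-1}\Lambda-\frac{c\,\epsilon^p}T\Big)_+.$$

*Step 4: conclusion.* Integrate over $[t_*,t_1]$ and use (3.3). We obtain (3.1) with $k\int\eta$ replaced by $\int_{M\times\{t_*\}}(\tilde U-u)_+\eta$. This inequality contains neither $\theta$ nor derivatives of $U$. By dominated convergence it therefore extends to admissible $U$. Finally, let $t_*\downarrow0$. ∎

### 3.2. A global comparison principle

**Proposition 3.3.** *Let $u$ be a solution in $M\times[0,T]$. For $k\in(0,1]$, let $U_k$ be admissible in $M\times(0,T)$, with $\limsup_{t\downarrow0}U_k(\cdot,t)\le u(\cdot,0)+k$. If $\delta>0$, assume that $U_k\le C_o(1+r)^{p/\delta}$ with $C_o$ independent of $k$. If $U$ is lower semicontinuous and $0\le U\le U_k$ for all $k$, then $U\le u$.*

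*Proof.* Fix $\epsilon$ and apply (3.1) to $U_k$. Here constants may also depend on $\epsilon,T,C_o$, but not on $k$ or $R$. Let $Y(t_1)$ denote the left-hand side of (3.1).

*The case $\delta<0$.* As in Herrero & Pierre [13], we take a high power of a cut-off function, namely $\eta=(1-r/R)_+^N$ with $N=p/|\delta|>p$. Then $\Lambda\le C\tilde U_k^\delta R^{-p}\eta^{-p/N}$. Hence the last integrand in (3.1) vanishes unless $\tilde U_k\le CR^{-p/|\delta|}\eta^{-1}$. Since $1+\delta>0$, it is everywhere at most $CR^{-p/|\delta|}$. Therefore

$$Y\le CkR^n+CR^{n-p/|\delta|},$$

and the last exponent is negative by (1.2).

*The case $\delta>0$.* Take $\eta=(1+r)^{-N}(1-r/R)_+^p$ with $N>n+p+p/\delta$. Then

$$\Lambda\le C+C\tilde U_k^\delta R^{-p}(1-r/R)^{-p}.$$

The function $(Cz^{\bar p-1}-c\epsilon^p/T)_+$ vanishes for small $z$, so it is at most $Cz^2$. Thus the last integrand in (3.1) is at most

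$$C\tilde U_kz^2\eta+CR^{-p}(1+r)^{p+p/\delta-N}.$$

Since $\gamma^{1-p}$ is integrable, Gronwall's inequality gives $Y\le C(k+R^{-p})$.

In both cases $\tilde Uz^2$ is a non-decreasing function of $\tilde U$, so the bounds remain true with $U$ in place of $U_k$. Let $k\downarrow0$ and then $R\to\infty$. We find that $m(t)U(x,a(t))\le u(x,t)$ for a.e. $x$, and hence for all $x$ by semicontinuity. To conclude, fix $a(t)$ and let $\epsilon\downarrow0$. ∎

## 4. The Hopf–Lax envelope

Let $u$ be a solution in $M\times[0,T]$, let $k\in(0,1]$, and put $w=\mathcal P\max\{u,k\}$. Let $\Omega\subset\mathsf K\subset M$, with $\Omega$ open and $\mathsf K$ closed. For $y\in\Omega$ and $0<\beta<\tau(T)$ define

$$W(y,\beta)=\sup_{x\in\mathsf K,\ 0<\alpha\le\beta}\big\{w(x,\alpha)-\mathcal C_0(d(x,y),\beta-\alpha)\big\}.\tag{4.1}$$

Here $\mathcal C_0(0,0)=0$ and $\mathcal C_0(d,0)=\infty$ for $d>0$, so $W\ge w$. We need the following confinement condition.

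**(C)** For every compact set $\mathsf Q\subset\Omega\times(0,\tau(T))$ there is a compact set $\mathsf K'\subset\operatorname{int}\mathsf K$ such that the expression in braces is smaller than $w(y,\beta)$ whenever $(y,\beta)\in\mathsf Q$ and $x\in\mathsf K\setminus\mathsf K'$.

**Proposition 4.1.** *Assume (C). If $\delta>0$, assume also that $(1+r)^{-p/\delta}u$ is bounded in $\mathsf K\times[0,T]$. Then $U_k:=\mathcal P^{-1}W$ is admissible in $\Omega\times(0,T)$, and $\limsup_{t\downarrow0}U_k(\cdot,t)\le u(\cdot,0)+k$.*

*Proof. Step 1: small times.* Let $v_k=\frac qb\max\{u,k\}^b$. For either sign of $b$ we have $(t/s)^{\kappa b}v_k\le v_k$ when $t\le s$. Also $s^{-\kappa b}\tau(s)^{1-p'}=cs^{1-p'}$. Hence

$$\tfrac qbU_k(y,s)^b\le\sup_{x\in\mathsf K,\ 0<t\le s}\big\{v_k(x,t)-c\,d(x,y)^{p'}s^{1-p'}\big\}.\tag{4.2}$$

If $\delta<0$, then $v_k<0$. If $\delta>0$, then $v_k$ grows at most like $r^{p'}$. In both cases, (4.2) gives the assertion about $t\downarrow0$ and the local boundedness of $U_k$ for small times. For later times, local boundedness follows from (C).

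*Step 2: regularization.* Fix $j>\max\{2,p'\}$, so that $j'=\frac j{j-1}<\bar p$. For $\sigma>0$ put

$$\mathcal C_\sigma(d,\ell)=\sup_{\xi\ge0}\big(d\xi-\ell\xi^p-\sigma\xi^{j'}\big).$$

For $\sigma=0$ this formula gives $\mathcal C_0$. The supremum is attained where $d=p\ell\xi^{p-1}+\sigma j'\xi^{j'-1}$. Consequently $\partial_d\mathcal C_\sigma=\xi$, $\partial_\ell\mathcal C_\sigma=-\xi^p$, $\mathcal C_\sigma\le C_\sigma d^j$ and $\xi\le C_\sigma d^{j-1}$. For $d>0$ we also have

$$\frac{\xi^{p-1}}d\le\frac1{p\ell},\qquad(p-1)\xi^{p-2}\partial_d^2\mathcal C_\sigma\le\frac1{p\ell},\qquad\frac\xi d+\partial_d^2\mathcal C_\sigma\le C_\sigma\xi^{2-j'}.\tag{4.3}$$

Given $\mathsf Q$, choose a compact set $\mathsf K''\subset\mathsf K$ with $\mathsf K'\subset\operatorname{int}\mathsf K''$, and set

$$W_\sigma(y,\beta)=\sup_{x\in\mathsf K'',\ 0<\alpha\le\tau(T),\ \ell\ge0}\Big\{w(x,\alpha)-\mathcal C_\sigma(d(x,y),\ell)-\frac{(\alpha+\ell-\beta)^2}{2\sigma}\Big\}.$$

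On $\mathsf Q$ we have $W_\sigma\ge W\ge w$, and $bW_\sigma$ lies between two positive constants independent of $\sigma$. As $\alpha\downarrow0$, the function $w(\cdot,\alpha)$ tends uniformly on $\mathsf K''$ to $0$ if $b>0$, and to $-\infty$ if $b<0$. Thus the supremum is attained, with $\alpha$ bounded away from $0$ and $\alpha+\ell-\beta=O(\sqrt\sigma)$.

Let $\sigma\downarrow0$ along a sequence for which $(y,\beta)\in\mathsf Q$ and the maximizers converge. The cost is lower semicontinuous in $(d,\ell,\sigma)$. So the upper limit of the maximal values is at most the expression in braces in (4.1) at the limit point. By (C), the limit of the points $x$ lies in $\mathsf K'$.

It follows that $W_\sigma\to W$ pointwise on $\mathsf Q$. It also follows that, for small $\sigma$, all maximizers satisfy $x\in\operatorname{int}\mathsf K''$ and $\alpha<\tau(T)$.

If a maximizer has $\ell=0$, then $(x,\alpha)$ is within $o(1)$ of $(y,\beta)$. Since $w(y,\beta)\le W_\sigma(y,\beta)\le w(x,\alpha)$, uniform continuity gives numbers $\omega_\sigma\to0$ such that

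$$b\,w(x,\alpha)\le(1+\omega_\sigma)\,b\,W_\sigma(y,\beta)\qquad\text{if }\ell=0.\tag{4.4}$$

*Step 3: pointwise inequalities.* On compact sets, $\nabla^2d(x,\cdot)\le C(1+1/d)$ in the sense of support functions, with $C$ depending on the set. By (4.3), $W_\sigma$ is therefore semiconvex in the interior of $\mathsf Q$. By Alexandrov's theorem it is twice differentiable a.e.

Fix such a point $(y,\beta)$ and a maximizer $(x,\alpha,\ell)$. Put $d=d(x,y)$ and $\xi=\partial_d\mathcal C_\sigma(d,\ell)$. At $(y,\beta)$,

$$\partial_\tau W_\sigma=\frac{\alpha+\ell-\beta}\sigma,\qquad|\nabla W_\sigma|=\xi,\qquad\nabla^2W_\sigma\ge-C_\sigma\xi^{2-j'}g.\tag{4.5}$$

Maximality with respect to $\ell$ gives

$$E:=\partial_\tau W_\sigma-|\nabla W_\sigma|^p\ge0,\qquad\ell E=0.\tag{4.6}$$

In particular $\alpha+\ell\ge\beta$. Let $Z$ be the pointwise value of $\Delta_pW_\sigma$ at $(y,\beta)$, with $Z=0$ if $\xi=0$. We claim that

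$$Z+\frac n{p\beta}\ge\frac E{(1+\omega_\sigma)\,bW_\sigma}.\tag{4.7}$$

Suppose first that $d>0$. Let $\Gamma\colon[0,1]\to M$ be a minimizing geodesic from $x$ to $y$. Identify tangent spaces along $\Gamma$ by a parallel orthonormal frame with $e_1=\dot\Gamma/d$. Then $\nabla W_\sigma=-\xi e_1$. Put

$$\mu=\frac{\alpha+\ell}\alpha,\qquad f(\varsigma)=1+(\mu-1)\varsigma.$$

For small $h\in T_xM$, let $\mathcal L(h)$ be the length of the curve $\varsigma\mapsto\exp_{\Gamma(\varsigma)}(f(\varsigma)h)$. At $h=0$, the first and second variation formulas give $\nabla\mathcal L=(\mu-1)e_1$, $\mathcal L_{11}=0$ and

$$\sum_{i\ge2}\mathcal L_{ii}=\frac{(n-1)(\mu-1)^2}d-d\int_0^1f^2\,\mathrm{Ric}(e_1,e_1)\le\frac{(n-1)(\mu-1)^2}d.$$

By the definition of $W_\sigma$, for small $h$ and $\vartheta$,

$$w(\exp_xh,\alpha+\vartheta)\le W_\sigma(\exp_y\mu h,\beta+\vartheta)+\mathcal C_\sigma(\mathcal L(h),\ell)+\frac{(\alpha+\ell-\beta)^2}{2\sigma},$$

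with equality at $(h,\vartheta)=(0,0)$. There the right-hand side has spatial gradient $-\xi e_1\ne0$ and time derivative $\partial_\tau W_\sigma$. By (4.3), its $p$-Laplacian is at most

$$\mu^2Z+(\mu-1)^2\Big[(p-1)\xi^{p-2}\partial_d^2\mathcal C_\sigma+(n-1)\frac{\xi^{p-1}}d\Big]\le\mu^2Z+\frac{n\ell}{p\alpha^2}.$$

Apply Lemma 2.4 to its second order Taylor polynomial plus $\varepsilon(|h|^2+\vartheta^2)$, and let $\varepsilon\downarrow0$. We obtain

$$E\le b\,w(x,\alpha)\Big(\mu^2Z+\frac{n\ell}{p\alpha^2}+\frac n{p\alpha}\Big)=b\,w(x,\alpha)\,\mu^2\Big(Z+\frac n{p(\alpha+\ell)}\Big).$$

Recall that $\alpha+\ell\ge\beta$. If $\ell>0$, then $E=0$ and (4.7) follows. If $\ell=0$, then $\mu=1$ and (4.7) follows from (4.4).

Now suppose that $d=0$, so that $\xi=Z=0$. If $\ell>0$, then $E=0$ and (4.7) is trivial. If $\ell=0$, then $w$ is touched strictly from above at $(x,\alpha)$ by

$$\varphi(\cdot,\alpha+\vartheta)=w(x,\alpha)+E\vartheta+C\vartheta^2+C\,d(\cdot,x)^j$$

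for large $C$. Since $(j-1)(p-1)>1$, the field $X(\nabla\varphi)$ is $C^1$ and has zero divergence at $x$. Lemma 2.4 gives $E\le b\,w(x,\alpha)\frac n{p\alpha}$. Together with (4.4) and $\alpha\ge\beta$, this proves (4.7).

*Step 4: passage to distributions.* We argue as in [15]. Let $X_\theta(\xi)=(|\xi|^2+\theta)^{(p-2)/2}\xi$, and let $Z_\theta$ be the a.e. pointwise value of $\operatorname{div}X_\theta(\nabla W_\sigma)$. Mollification in charts preserves the lower bound on the Hessian. Hence Fatou's lemma gives $\operatorname{div}X_\theta(\nabla W_\sigma)\ge Z_\theta$ in distributions.

By (4.5) and $j'<\bar p$, the functions $Z_\theta$ are bounded below uniformly in $\theta\le1$. Moreover, $\liminf_{\theta\downarrow0}Z_\theta\ge Z$ a.e., because $Z_\theta\ge0$ where $\xi=0$. A second application of Fatou's lemma gives $\Delta_pW_\sigma\ge Z$ in distributions.

By (2.1), the inequalities (4.6) and (4.7) now say that $U=\mathcal P^{-1}W_\sigma$ satisfies $F\ge0$ and

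$$\Delta_pU^q\ge J(U)-\frac\kappa tU+\frac F{1+\omega_\sigma}\ge\partial_tU-\omega_\sigma F.$$

Thus $U$ is an $\omega_\sigma$-barrier. Since $W_\sigma\to W$, the proof is complete. ∎

## 5. Growth bound in the slow diffusion case

In this section $\delta>0$. We first show that a large value of $u$ produces a ball on which $u$ is large.

**Lemma 5.1.** *There are $\varrho\in(0,1)$ and $t'\in(-1,1)$, depending only on $n,p,q$, with the following property. If $u$ is a solution in $M\times[-1,1]$ with $u(x_o,0)=1$ and $u\le2^n$ in $B_2(x_o)\times[-1,1]$, then $u(\cdot,t')\ge\frac12$ in $B_\varrho(x_o)$.*

*Proof.* Fix $y\in B_{1/2}(x_o)$. We claim that for every small $\epsilon$ there is a number $h_\epsilon$, depending only on $\epsilon,n,p,q$ and with $|h_\epsilon|\le\epsilon^{2p}$, for which the following holds. If

$$d(x_1,y)<\epsilon^{2p+1},\qquad|t_1|\le\tfrac12,\qquad u(x_1,t_1)\ge\tfrac12,$$

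then there is a point $x_2$ with

$$d(x_2,y)<\rho:=(\epsilon/2)^{2p+1},\qquad u(x_2,t_1+h_\epsilon)\ge u(x_1,t_1)-C\epsilon.\tag{5.1}$$

To prove the claim, put $T=\epsilon^{2p}$ and shift time so that $t_1=T/2$. Form the envelope $U_k$ with $\mathsf K=\overline B_1(y)$ and $\Omega=B_{1/2}(y)$. For small $\epsilon$, the computation leading to (4.2) shows that the expression in braces in (4.1) is negative when $x\notin\overline B_{3/4}(y)$. Hence (C) holds. Also $U_k\le2^n$.

Apply (3.1) with $\eta=(1-4d(\cdot,y))_+^N$, where $N=p+3+n(2p+1)$. Then $\Lambda\le C\eta^{-p/N}$ and $\epsilon^p/T=\epsilon^{-p}$. So the last integrand vanishes unless $\eta^{1/N}\le C\epsilon$, and it is at most $C\epsilon^{N-p}$. Let $s=(1+\epsilon)T/2$, and define $h_\epsilon$ by $a(t_1+h_\epsilon)=s$. We get

$$\int_{M\times\{t_1+h_\epsilon\}}\tilde U_kz^2\eta\le C\big(k+\epsilon^{N-p}\big)|B_1(y)|.\tag{5.2}$$

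Choosing $(x_1,\tau(t_1))$ in (4.1), we find on $B_\rho(y)$ that

$$\tfrac qbU_k(\cdot,s)^b\ge(1+\epsilon)^{-\kappa b}v(x_1,t_1)-C\epsilon T.$$

Hence $\tilde U_k(\cdot,t_1+h_\epsilon)\ge u(x_1,t_1)-C_1\epsilon\ge\frac14$ on this ball.

Suppose that (5.1) fails with $C=C_1+1$. Then $z\ge c\epsilon$ on $B_\rho(y)$ at time $t_1+h_\epsilon$. Letting $k\downarrow0$ in (5.2) and using volume comparison, we obtain $\epsilon^2\rho^n\le C\epsilon^{N-p}$. By the choice of $N$, this is false for small $\epsilon$. The claim follows.

Now take $\epsilon_i=2^{-i}\epsilon_*$ for $i\ge0$, with $\epsilon_*$ so small that $C\sum\epsilon_i\le\frac12$ and $\sum\epsilon_i^{2p}\le\frac12$. Put $\varrho=\epsilon_*^{2p+1}$ and $t'=\sum h_{\epsilon_i}$. For $y\in B_\varrho(x_o)$, iterate (5.1) starting from $(x_o,0)$. The resulting points converge to $(y,t')$, and $u\ge\frac12$ at each of them. The lemma follows by continuity. ∎

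The next proof uses a point selection and a Barenblatt barrier, as in DiBenedetto's proof of the intrinsic Harnack inequality [11, Chapter VI].

**Proposition 5.2.** *Let $u$ be a solution in $M\times(0,T)$, and let $I\subset(0,T)$ be a compact interval. Then $(1+r)^{-p/\delta}u$ is bounded in $M\times I$.*

*Proof. Step 1: the barrier.* For $x_*\in M$ and $K,k'>0$, let

$$W=\max\big\{K-\mathcal C_0(d(\cdot,x_*),\tau),\,k'\big\}.$$

Then $\partial_\tau W=|\nabla W|^p$ a.e. Moreover, $X(\nabla W)$ equals $-\nabla d(\cdot,x_*)^2/(2p\tau)$ in a ball about $x_*$ and vanishes outside it. Laplacian comparison therefore gives $\Delta_pW\ge-n/(p\tau)$ in distributions. By (2.1), $(\mathcal P^{-1}W)(\cdot,t_*+t)$ is a bounded $0$-barrier for every $t_*>0$.

As $k'\downarrow0$, the function $\mathcal P^{-1}W$ decreases, uniformly for $t\ge t_*$, to

$$\mathcal B(x,t)=\mathfrak h(t)\Big(1-\big(d(x,x_*)/\mathfrak r(t)\big)^{p'}\Big)_+^{1/b}.$$

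Here $\mathfrak r$ is a multiple of $t^{\kappa/n}$, the product $\mathfrak h\mathfrak r^n$ is constant, and $t=C\mathfrak r^p\mathfrak h^{-\delta}$. By choosing $K$ and $t_*$ we can prescribe $\mathfrak r(t_*)$ and $\mathfrak h(t_*)$. By Proposition 3.3, if $u(\cdot,t')\ge\mathcal B(\cdot,t_*)$ for some $t'$, then $u(\cdot,t'+t)\ge\mathcal B(\cdot,t_*+t)$ for $0<t<T-t'$.

*Step 2: point selection.* Let $t_0\in I$ and $R=1+r(x_0)$, and write $H_0=u(x_0,t_0)=\lambda R^{p/\delta}$. We have to bound $\lambda$, so we may assume that $\lambda$ is large in terms of $I$ and $T$. Given $(x_i,t_i)$, put $H_i=u(x_i,t_i)$, $\rho_i=2^{-i}R$ and

$$Q_i=B_{2\rho_i}(x_i)\times\big[t_i-\rho_i^pH_i^{-\delta},\,t_i+\rho_i^pH_i^{-\delta}\big].$$

If $u>2^nH_i$ at some point of $Q_i$, call that point $(x_{i+1},t_{i+1})$. All these cylinders lie in the compact set $\overline B_{4R}(x_0)\times[t_0-2\lambda^{-\delta},t_0+2\lambda^{-\delta}]$. Hence the process stops at some index $i$.

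After scaling, Lemma 5.1 gives a time $t'$ with $|t'-t_0|\le2\lambda^{-\delta}$ such that

$$u(\cdot,t')\ge2^{in-1}H_0\quad\text{in }B_{\varrho\rho_i}(x_i).$$

Apply Step 1 with $x_*=x_i$, $\mathfrak r(t_*)=\varrho\rho_i$ and $\mathfrak h(t_*)=2^{in-1}H_0$. Then $\mathfrak h\mathfrak r^n=cH_0R^n$. The radius $\mathfrak r$ reaches $10R$ within a time $C\lambda^{-\delta}$, and at that moment $\mathfrak h=cH_0$. Since $d(o,x_i)\le5R$, we obtain

$$u(o,t'')\ge cH_0\ge c\lambda\qquad\text{for some }t''\text{ with }|t''-t_0|\le C\lambda^{-\delta}.$$

As $u(o,\cdot)$ is bounded in a neighbourhood of $I$, this bounds $\lambda$. ∎

## 6. Proof of the main theorem and applications

### 6.1. Proof of Theorem 1.1

It suffices to treat the translates $u(\cdot,t_o+\cdot)$ on compact time intervals and then let $t_o\downarrow0$. So we assume that $u$ is a solution in $M\times[0,T]$. If $\delta>0$, Proposition 5.2 allows us to assume also that $(1+r)^{-p/\delta}u$ is bounded. We form the envelopes $U_k$ with $\mathsf K=\Omega=M$.

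Suppose for the moment that (C) holds and, if $\delta>0$, that $U_k\le C_o(1+r)^{p/\delta}$ uniformly in $k$. Then Propositions 4.1 and 3.3 apply. Fix $(x,t)$ with $u(x,t)>0$. For $s>t$, define $U(y,s)$ by requiring that $\frac qbs^{\kappa b}U(y,s)^b$ equal the right-hand side of (1.3). Set $U=0$ where this has no positive solution, and for $s\le t$. Then $U$ is lower semicontinuous and $U\le U_k$ for all $k$. Hence $U\le u$, which is (1.3). If $u(x,t)=0$, then (1.3) is trivial.

*The case $\delta<0$.* Here $w<0$, and $\mathcal C_0(d,\tau(T))\to\infty$ as $d\to\infty$. So (C) holds and (1.3) is proved.

*The case $\delta>0$.* We proceed in time steps of fixed length. In this part constants may depend on $u$ and $T$, but not on $k$. Since $w\le C(1+r)^{p'}$, there is $h\in(0,\tau(T)]$ such that

$$w(x,\alpha)-\mathcal C_0(d(x,y),\ell)\le C(1+r(y))^{p'}-d(x,y)^{p'}\qquad\text{for }\ell\le h.\tag{6.1}$$

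Assume that (1.3) holds whenever $\tau(s)\le\beta_o$. This is vacuous for $\beta_o=0$. Constants satisfy (1.3), so it then holds for $\max\{u,k\}$ as well.

Let $\alpha\le\beta\le\min\{\beta_o+h,\tau(T)\}$. If $\beta-\alpha>h$, choose $x'$ on a minimizing geodesic from $x$ to $y$ with $d(x',y)=\frac h{\beta-\alpha}d(x,y)$. The cost $\mathcal C_0$ is additive along motions of constant speed. Thus our assumption gives

$$w(x,\alpha)-\mathcal C_0(d(x,y),\beta-\alpha)\le w(x',\beta-h)-\mathcal C_0(d(x',y),h).$$

Together with (6.1), this shows in all cases that

$$w(x,\alpha)-\mathcal C_0(d(x,y),\beta-\alpha)\le C(1+r(y))^{p'}-\Big(\frac h{\tau(T)}\Big)^{p'}d(x,y)^{p'}.$$

Hence (C) holds up to the time $\min\{\beta_o+h,\tau(T)\}$. The growth bound for $U_k$ follows from the same inequality, and from (4.2) for small times. So (1.3) extends up to that time, including the endpoint by continuity. Finitely many steps complete the proof of (1.3).

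*The differential inequalities.* By (1.3) we have $U_k=\max\{u,k\}$, and we have just seen that this function is admissible. Every barrier $U$ satisfies

$$\partial_tU+\frac\kappa tU\ge J(U)=\frac{(p')^p}q\,\big|\nabla U^{q/p'}\big|^p.$$

By weak lower semicontinuity, this passes to $\max\{u,k\}$. Letting $k\downarrow0$ and using monotone convergence gives the first inequality in (1.4), together with the local integrability of the quotient.

By (1.1), this inequality reads $\operatorname{div}(uX(\nabla v))\ge J(u)-\kappa u/t$ in $\{u>0\}$. Test it with $\phi/u$, where $\phi\ge0$ is smooth with compact support in $\{u>0\}$. Since $X(\nabla v)\cdot\nabla u=J(u)$, the gradient terms cancel and we obtain $\Delta_pv\ge-\kappa/t$. ∎

### 6.2. Applications

**Corollary 6.1.** *Let $u_1,u_2$ be solutions in $M\times(0,T)$ with $u_1(\cdot,t_o)\le u_2(\cdot,t_o)$ for some $t_o\in(0,T)$. Then $u_1\le u_2$ in $M\times(t_o,T)$.*

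*Proof.* Move $t_o$ to $0$ and restrict to a compact time interval. By Section 6.1, the functions $\max\{u_1,k\}$ satisfy the hypotheses of Proposition 3.3 with $u=u_2$. ∎

Local Euclidean gradient bounds in the fast diffusion range, with unspecified constants, are given in [19] and [8]. We obtain a sharp global bound.

**Corollary 6.2.** *If $\delta<0$, every solution in $M\times(0,T)$ satisfies*

$$|\nabla v|^p\le\frac{p'}{n\delta+p}\,\frac{|v|}t\qquad\text{a.e. in }\{u>0\}.$$

*In particular, every solution in $M\times(-\infty,T)$ is constant.*

*Proof.* We use the scaling argument of Bénilan & Crandall [7]. For $\lambda>1$, Corollary 6.1 gives

$$u(x,t)\le\lambda\,u\big(x,t_o+\lambda^\delta(t-t_o)\big)\qquad\text{for }t>t_o.$$

Letting $t_o\downarrow0$, we see that $t^{1/\delta}u$ is non-increasing. That is, $\partial_tu\le u/(|\delta|t)$. By (1.4),

$$\frac{u|\nabla v|^p}{bv}=J(u)\le\Big(\kappa+\frac1{|\delta|}\Big)\frac ut,$$

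which is the asserted bound. For a solution in $M\times(-\infty,T)$, move the initial time to $-\infty$. This gives $\nabla u^q=0$, and then $\partial_tu=0$. ∎

### 6.3. Optimality

In $\mathbb R^n$, the Barenblatt solutions are given by $\mathcal Pu=K-\mathcal C_0(|x|,\tau)$ on their positivity set, where $bK>0$. They give equality in (1.4) on that set. They give equality in (1.3) when $x=\tau(t)e$ and $y=\tau(s)e$ for a vector $e$, provided these points lie in the positivity set. For $\delta<0$, they attain the constant of Corollary 6.2 in the limit $|x|\to\infty$.

If $n\delta+p\le0$, no estimate of the form $\Delta_pv\ge-C/t$ is possible. Indeed, $v=-A(t)-B(t)|x|^{p'}$, with $A,B>0$, is the pressure of a solution in $\mathbb R^n$ provided that

$$A'=n|b|(p'B)^{p-1}A,\qquad B'=\frac{|n\delta+p|}{p-1}(p'B)^{p-1}B.$$

Here $-\Delta_pv=n(p'B)^{p-1}$. This is a positive constant for all $t>0$ if $n\delta+p=0$, and it blows up in finite time if $n\delta+p<0$. In both cases $-t\Delta_pv$ is unbounded.

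## References

1. H. W. Alt, S. Luckhaus, Quasilinear elliptic-parabolic differential equations, *Math. Z.* 183 (1983).
2. O. Alvarez, J.-M. Lasry, P.-L. Lions, Convex viscosity solutions and state constraints, *J. Math. Pures Appl.* 76 (1997).
3. B. Andrews, D. Hauer, J. Slegers, A multi-point maximum principle to prove the global Harnack inequality for the doubly nonlinear heat equation, arXiv:2610.21732.
4. D. G. Aronson, P. Bénilan, Régularité des solutions de l'équation des milieux poreux dans $\mathbb R^N$, *C. R. Acad. Sci. Paris* 288 (1979).
5. D. G. Aronson, L. A. Caffarelli, The initial trace of a solution of the porous medium equation, *Trans. Amer. Math. Soc.* 280 (1983).
6. G. Auchmuty, D. Bao, Harnack-type inequalities for evolution equations, *Proc. Amer. Math. Soc.* 122 (1994).
7. P. Bénilan, M. G. Crandall, Regularizing effects of homogeneous evolution equations, in *Contributions to Analysis and Geometry*, Johns Hopkins Univ. Press, 1981.
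8. V. Bögelein, F. Duzaar, U. Gianazza, N. Liao, C. Scheven, Hölder continuity of the gradient of solutions to doubly non-linear parabolic equations, arXiv preprint, 2023.
9. D. Chen, C. Xiong, Gradient estimates for doubly nonlinear diffusion equations, *Nonlinear Anal.* 112 (2015).
10. M. Cheng, G. Huang, B. Ma, Gradient estimates for Leibenson's equation on complete Riemannian manifolds, arXiv:2612.38110.
11. E. DiBenedetto, *Degenerate Parabolic Equations*, Springer, 1993.
12. J. R. Esteban, J. L. Vázquez, Régularité des solutions positives de l'équation parabolique $p$-laplacienne, *C. R. Acad. Sci. Paris* 310 (1990).
13. M. A. Herrero, M. Pierre, The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$, *Trans. Amer. Math. Soc.* 291 (1985).
14. T. Jeffres, X. Li, Li–Yau and Harnack estimates for nonlinear parabolic equations, arXiv:2610.09009.
15. V. Julin, P. Juutinen, A new proof for the equivalence of weak and viscosity solutions for the $p$-Laplace equation, *Comm. Partial Differential Equations* 37 (2012).
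16. B. Kotschwar, L. Ni, Local gradient estimates of $p$-harmonic functions, $1/H$-flow, and an entropy formula, *Ann. Sci. Éc. Norm. Supér.* 42 (2009).
17. P. Li, S.-T. Yau, On the parabolic kernel of the Schrödinger operator, *Acta Math.* 156 (1986).
18. P. Lu, L. Ni, J. L. Vázquez, C. Villani, Local Aronson–Bénilan estimates and entropy formulae for porous medium and fast diffusion equations on manifolds, *J. Math. Pures Appl.* 91 (2009).
19. G. Savaré, V. Vespri, The asymptotic profile of solutions of a class of doubly nonlinear equations, *Nonlinear Anal.* 22 (1994).
20. P. Sürig, Gradient estimates for Leibenson's equation on Riemannian manifolds, arXiv:2506.07221.
21. Y.-Z. Wang, W. Chen, Gradient estimates and entropy monotonicity formula for doubly nonlinear diffusion equations on Riemannian manifolds, *Math. Methods Appl. Sci.* 37 (2014).
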